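\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\cent}{\operatorname{C}}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ind}{\operatorname{Ind}}
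\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GO}{\operatorname{GO}}
\newcommand{\tw}[1]{{}^{#1}\!}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\let\eps=\epsilon
\let\la=\lambda
\let\vhi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{conjA}[thmA]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The subnormaliser conjecture]{The subnormaliser conjecture for groups\\ with abelian Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong subnormaliser conjecture for all finite groups with abelian
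Sylow $\ell$-subgroups, where $\ell$ is any prime other than $3$, $5$ and $7$.
Thus, up to signs, the non-zero character values of such a group at an
$\ell$-element are those of its subnormaliser. The proof is by reduction to
quasi-simple groups. For groups of Lie type we determine the Clifford theory of
generic subnormalisers by combining the recent proof of Alperin's weight
conjecture with the vanishing of certain Bogomolov multipliers.
\end{abstract}

\maketitle

\section{Introduction}

Alperin's main problem of block theory asks for rules which determine the
character values of a finite group from its local subgroups. Moret\'o and Rizo
have proposed such a rule for elements of prime power order. Let $G$ be a finite
group, $\ell$ a prime and $x\in G$ an $\ell$-element. The \emph{subnormaliser}
$\Sub_G(x)$ is generated by the normalisers of the Sylow $\ell$-subgroups
containing~$x$ (see \cite[Prop.~2.6]{Ma25}). Put
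$\Irr^x(G):=\{\chi\in\Irr(G)\mid\chi(x)\ne0\}$. The proposal reads as follows
\cite[Conj.~B]{Mo26}.

\begin{conjA}   \label{conj}
 There is a bijection $f:\Irr^x(G)\to\Irr^x(\Sub_G(x))$ with
 $f(\chi)(1)_\ell=\chi(1)_\ell$ and $\QQ(f(\chi)(x))=\QQ(\chi(x))$ for all
 $\chi\in\Irr^x(G)$.
\end{conjA}

The \emph{strong} form of the conjecture asks that $f(\chi)(x)=\pm\chi(x)$. It
fails for some simple groups with non-abelian Sylow subgroups \cite[\S3]{Mo26}.

Most earlier results concern \emph{picky} elements, those lying in just one
Sylow subgroup: see \cite{MNR26} for $\ell$-solvable groups with $\ell$ odd,
\cite{MS25} for groups of Lie type and \cite{MM25} for symmetric groups. Beyond
this there are results for symmetric groups at $\ell=2$ \cite{MM25} and for
certain elements of $\ell$-solvable groups \cite{So26}. The work closest to ours
is that of Malle \cite{Ma26b}. He suggested that the strong form might hold
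whenever the Sylow $\ell$-subgroups are abelian, and proved this for the
unipotent characters of groups of Lie type. We confirm his suggestion for
arbitrary finite groups and all their characters, at all but three primes.

\begin{thmA}   \label{thm:A}
 Let $\ell\notin\{3,5,7\}$ be a prime and $G$ a finite group with abelian Sylow
 $\ell$-subgroups. Then the strong form of Conjecture~\ref{conj} holds for every
 $\ell$-element of~$G$.
\end{thmA}

If $P$ is an abelian Sylow $\ell$-subgroup containing $x$, then
$\Sub_G(x)=\langle\norm_G(P),\cent_G(x)\rangle$. So Theorem~\ref{thm:A} follows
from the next statement, in which one bijection and one sign per character serve
for many elements at once.

\begin{thmA}   \label{thm:B}
 Let $\ell\notin\{3,5,7\}$ be a prime and $G$ a finite group with an abelian
 Sylow $\ell$-subgroup $P$. Let $\norm_G(P)\le H\le G$ and
 $X:=\{x\in P\mid\cent_G(x)\le H\}$. Then there are a bijection
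 $$f:\{\chi\in\Irr(G)\mid\chi|_X\ne0\}\longrightarrow
     \{\psi\in\Irr(H)\mid\psi|_X\ne0\}$$
 and signs $\eps_\chi$ such that
 \begin{enumerate}[\rm(1)]
  \item $f(\chi)(1)_\ell=\chi(1)_\ell$; and
  \item $f(\chi)(x)=\eps_\chi\,\chi(x)$ for all $x\in X$.
 \end{enumerate}
\end{thmA}

The primes $3$, $5$ and $7$ are not covered. They involve further sporadic
groups and exceptional covering groups, non-generic subnormalisers such as
$J_2<G_2(4)$, and, for $\ell=3$, linear and unitary groups of degree three. We
also make no claim about values at elements of mixed order, or about Galois
equivariance.

The proof uses the classification of finite simple groups. For groups of Lie
type and $\ell\ge11$ it also uses the numerical blockwise Alperin weight
conjecture, which was proved in the recent preprint \cite{OAI}.
\medskip

In Section~\ref{sec:red} we reduce Theorem~\ref{thm:B} to a statement on
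quasi-simple groups, Theorem~\ref{thm:qs}. The outline is that of the reduction
of the McKay conjecture (see \cite{Na18}). The new difficulty is that $H$ need
not be a local subgroup, so that the Glauberman correspondence no longer
controls the cohomology classes arising from normal $\ell'$-subgroups. The
critical case is Proposition~\ref{prop:weil}.

Theorem~\ref{thm:qs} is proved in Sections~\ref{sec:small} and~\ref{sec:lie}.
For groups of Lie type we follow Malle \cite{Ma26a,Ma26b} in passing to generic
subnormalisers and in comparing values through Lusztig restriction. We do not
construct the required extensions of characters case by case. Instead we show
that the weight conjecture forces their obstructions into Bogomolov multipliers,
and that these vanish. The transfer of extension properties by counting is in
the spirit of the work of Cabanes and Sp\"ath \cite{CS}.

\section{Reduction to quasi-simple groups}   \label{sec:red}

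Throughout, $\ell=2$ or $\ell\ge11$.

\subsection{Embedded subgroups}
Let $G$ have an abelian Sylow $\ell$-subgroup $P$, put $N:=\norm_G(P)$, and let
$X\ne\emptyset$ be an $N$-stable subset of $P$. By Burnside's fusion theorem,
$X$ contains every element of $P$ which is conjugate into $X$. We call $H\le G$
\emph{$X$-embedded} if it contains $N$ and all $\cent_G(x)$, $x\in X$. The
smallest such subgroup is denoted $H_0$.

Fix a central $\ell'$-subgroup $Z$ of $G$ and $\nu\in\Irr(Z)$. Let $\cM(G)$ be
the multiset of the pairs $(\chi(1)_\ell,\pm\chi|_X)$, where $\chi$ runs over the
characters in $\Irr(G\mid\nu)$ with $\chi|_X\ne0$, and $\chi|_X$ is taken up to
a global sign. We shall prove that $\cM(G)=\cM(H)$ for every $X$-embedded
subgroup $H$. For $Z=1$ this is Theorem~\ref{thm:B}.

\begin{lem}   \label{lem:emb}
 Let $H\le G$ be $X$-embedded.
 \begin{enumerate}[\rm(a)]
  \item If $x\in X$ and $x^g\in H$ then $g\in H$. In particular
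   $\norm_G(D)\le H$ for every subgroup $D\le P$ which meets $X$.
  \item Let $T\le G$ be such that $T\cap P$ is a Sylow $\ell$-subgroup of $T$
   and meets $X$. If $x\in X$ and $x^g\in T$, then $g\in HT$. The subgroup
   $T\cap H$ is $(X\cap T)$-embedded in $T$. If class functions $\psi$ of $T$
   and $\psi'$ of $T\cap H$ agree on $X\cap T$, then $\Ind_T^G\psi$ and
   $\Ind_{T\cap H}^H\psi'$ agree on $X$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) There is $h\in H$ with $x^{gh}\in P$, and then $ghn\in\cent_G(x)$ for some
$n\in N$.

(b) If $x^g\in T$ then $x^{gt}\in P$ for some $t\in T$, so $gt\in H$. The second
claim follows from~(a). The fixed points of $x$ on $G/T$ thus lie in
$H/(T\cap H)$, and any conjugate of $x$ in $T\cap H$ is $(T\cap H)$-conjugate
into $X\cap T$. This gives the last claim.
\end{proof}

Let $K\unlhd G$ and $\theta\in\Irr(K)$. The characters of $G$ above $\theta$
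vanish on $X$ unless some conjugate of $\theta$ is fixed by an element of $X$.
In that case $\theta$ can be chosen in its orbit so that $T=G_\theta$ is as
in~(b). The conjugates of $\theta$ fixed by elements of $X$ then lie in a single
$H$-orbit. We shall always choose $\theta$ in this way.

We need the following consequence of the classification \cite[Thm~2.1]{KS95}:
\begin{equation}   \label{eq:struct}
 \text{$O^{\ell'}(G/O_{\ell'}(G))$ is a direct product of an abelian
 $\ell$-group and simple groups.}
\end{equation}
Let $S$ be a component of $G$ of order divisible by $\ell$. Then
$P=P_S\times\cent_P(S)$, where $P_S:=P\cap S$. We write $x_S$ and $X_S$ for the
projections of $x\in P$ and of $X$ to $P_S$. Let $E$ be the product of the
conjugates of $S$. By the Frattini argument $G=E\cent_G(E)N$, and
$\cent_G(x)\le\cent_E(x)\cent_G(E)N$ for $x\in P$. Hence, if $U$ is an
$\norm_N(S)$-stable $X_S$-embedded subgroup of $S$, then
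\begin{equation}   \label{eq:J}
 J:=N\cent_G(E)\langle U^n\mid n\in N\rangle\quad
 \text{is $X$-embedded in $G$, and $J\cap S=U$.}
\end{equation}

Recall the relation $(G,K,\theta)\ge_c(H,K\cap H,\vhi)$ between character triples
with $G=KH$ and $\cent_G(K)\le H$ \cite[Def.~10.14]{Na18}. It means that there
are projective representations $\cP,\cP'$ associated with $\theta,\vhi$ which
have the same factor set on $H$ and the same scalars on $\cent_G(K)$. Then
$\cP\otimes\cQ\mapsto\cP'\otimes\cQ$ is a bijection
$\Irr(G\mid\theta)\to\Irr(H\mid\vhi)$. The relation depends only on the
automorphisms induced on $K$, and it passes to central products of factors which
are permuted by $G$ \cite[Thms~10.18, 10.20, 10.21]{Na18}. It holds automatically
if $\theta,\vhi$ lie above the same character of $Z(K)$ and $G/K\cent_G(K)$ has
cyclic Sylow subgroups.

The next result will be proved in Sections~\ref{sec:small} and~\ref{sec:lie}.

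\begin{thm}   \label{thm:qs}
 Let $S$ be quasi-simple with abelian Sylow $\ell$-subgroup $P$, and assume that
 $S$ has a proper $X$-embedded subgroup. Let $A\le\Aut(S)$ stabilise $P$ and $X$
 and have image of $\ell'$-order in $\Out(S)$. Then there are an $A$-stable
 proper $X$-embedded subgroup $U$, and an $A$-equivariant bijection $f$ between
 subsets of $\Irr(S)$ and $\Irr(U)$ containing all characters which are non-zero
 on $X$, such that
 $$f(\chi)(1)_\ell=\chi(1)_\ell,\qquad f(\chi)|_X=\pm\chi|_X,\qquad
   (S\rtimes A_\chi,S,\chi)\ge_c(U\rtimes A_\chi,U,f(\chi)).$$
\end{thm}

\subsection{Normal $\ell'$-subgroups}
If an $\ell$-element $x$ acts on an $\ell'$-group $K$ and fixes
$\theta\in\Irr(K)$, we write $\theta_x\in\Irr(\cent_K(x))$ for the Glauberman
correspondent of $\theta$.

\begin{lem}   \label{lem:glaub}
 Let $K\unlhd G$ be an $\ell'$-subgroup containing $Z$, and let $H$ be
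 $X$-embedded with $G=KH$. Let $\theta\mapsto\vhi$ be an $H$-equivariant
 bijection between subsets of $\Irr(K\mid\nu)$ and $\Irr(K\cap H\mid\nu)$
 containing all characters fixed by an element of $X$. Assume that $\theta$ and
 $\vhi$ always define the same class in $H^2(G_\theta/K,\CC^\times)$, and that
 $\theta_x=\vhi_x$ for all $x\in X\cap G_\theta$. Then $\cM(G)=\cM(H)$.
\end{lem}

\begin{proof}
Put $T:=G_\theta$ and $D:=T\cap P$. As $\theta$ extends to $KD$, its class has
$\ell'$-order. After passing to a central extension of $T$ by an $\ell'$-group,
$\theta$ and $\vhi$ therefore have extensions $\hat\theta$ and $\hat\vhi$ to $T$
and $T\cap H$. The characters above them correspond by
$\hat\theta\beta\mapsto\hat\vhi\beta$, with $\beta\in\Irr(T/K)$. Choose the
extensions to have determinants of $\ell'$-order. For $x\in D$ we then have
$\hat\theta(x)=\pm\theta_x(1)$ \cite[Thm~13.6]{Is76} and
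$\hat\theta(x)\equiv\theta(1)\pmod\ell$, and likewise for $\hat\vhi$. So for odd
$\ell$ we get $\hat\theta=\eps\hat\vhi$ on $X\cap D$, where the sign $\eps$ is
determined by $\theta(1)\equiv\eps\vhi(1)\pmod\ell$.

For $\ell=2$ we arrange the same congruences modulo $4$. If $\rho$ is the sum of
a Galois orbit in $\Irr(D)$, then $x\mapsto(-1)^{(\rho(x)-\rho(1))/2}$ is a
linear character, as one checks for a cyclic group. Since $\hat\theta|_D$ is
rational, $\kappa(x):=(-1)^{(\hat\theta(x)-\theta(1))/2}$ is thus a linear
character of $D$. It is $\norm_T(D)$-invariant, so extends to $T/K$ by transfer,
and $\hat\theta\kappa\equiv\theta(1)\pmod4$ on $D$. Treat $\hat\vhi$ in the same
way.

Now apply the Clifford correspondence and Lemma~\ref{lem:emb}(b).
\end{proof}

The next result deals with the critical case of the reduction. Its proof uses
the list of simple groups at the beginning of Section~\ref{sec:small} and
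Lemma~\ref{lem:refl}(a), both of which are independent of it.

\begin{prop}   \label{prop:weil}
 Let $\ell\ge11$. Let $K$ be a group with cyclic centre $Z$ such that $V:=K/Z$
 is an elementary abelian $2$-group, and let $\theta\in\Irr(K)$ be faithful. Let
 $H\le\Aut(K)$ centralise $Z$, act faithfully and irreducibly on $V$, and have
 an abelian Sylow $\ell$-subgroup $P$. Assume that $\cent_V(x)=0$ for all
 $x\in X$, and that $H$ has no proper $X$-embedded subgroup. Then $\theta$
 extends to $K\rtimes H$.
\end{prop}

\begin{proof}
Let $\cW$ be a module affording $\theta$; its dimension is a power of $2$. Each
$h\in H$ is implemented by an operator on $\cW$ which is unique up to a scalar.
A \emph{linearisation} on a subgroup of $H$ is a choice of these operators
forming a representation whose determinant has $2$-power order. The last
condition can always be achieved by twisting with a linear character of odd
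order. A linearisation is determined by its values on $2$-elements. Fix a prime
ideal above $\ell$, and call a linearisation \emph{normalised} at a $2$-element
$y$ if the trace of $y$ is congruent to $\dim\cW$. Two linearisations which are
normalised at $y$ agree at $y$.

We shall use Shult's theorem \cite[Thm~3.1]{Sh65} in the following form.
\begin{itemize}
 \item[($*$)] Let a cyclic $\ell$-group $\langle x\rangle$ act on an $r$-group
  $R$, with $r\ne2,\ell$, and let $z\in\langle x\rangle$ have order $\ell$. Then
  $x$ has a non-zero fixed vector on every $\FF_2[R\rtimes\langle x\rangle]$-module
  on which $[R,z]$ acts non-trivially.
\end{itemize}

\emph{Step 1. If $Q\le P$ and $\cent_V(Q)=0$, then there is a linearisation on
$\norm_H(Q)$ which is normalised at every $2$-element $y$ with
$\cent_V(\cent_Q(y))=0$.}

Let $V_R$ be the sum of the irreducible $Q$-submodules of $V$ with kernel $R$;
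we only consider those $R$ with $V_R\ne0$. The $V_R$ are mutually orthogonal for
the commutator form. So $K$ is the central product of their preimages $K_R$, and
$\cW=\bigotimes_R\cW_R$. The cyclic group $Q/R$ acts freely on
$V_R\setminus\{0\}$. Its non-trivial elements, lifted with determinant $1$,
therefore have a constant trace $\eps_R=\pm1$ on $\cW_R$, and
$\dim\cW_R\equiv\eps_R\pmod\ell$. Let $\cW_R^0$ be the trivial weight space and
$\cW_R^1$ a non-trivial one. Their dimensions differ by $\eps_R$.

Let $N_R$ be the stabiliser of $R$ in $\norm_H(Q)$, and
$C_R:=\cent_{N_R}(Q/R)$. Requiring equal determinants on $\cW_R^0$ and $\cW_R^1$
makes $\cW_R$ a representation of $C_R$. Let $y\in C_R$ be a $2$-element. The
Glauberman correspondence for $Q/R$ acting on $K_R\rtimes\langle y\rangle$ shows
that $\cW_R^0-\cW_R^1$ restricts to $\eps_R$ times a linear character of
$\langle y\rangle$. This character is trivial by the condition on determinants,
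so $y$ has trace congruent to $\eps_R$ on $\cW_R$. The resulting linearisation on
$C_R$ is thus $N_R$-invariant. As $N_R/C_R$ is cyclic, it extends to $N_R$.
Tensor induction now gives a linearisation on $\norm_H(Q)$.

Let $y$ be as in the claim, and let $R$ lie in a $y$-orbit of length $c$. Then
$y^c$ centralises a non-trivial subgroup of $Q/R$, so $y^c\in C_R$. This orbit
contributes a factor congruent to $\eps_R$ to the trace of $y$, and one congruent
to $\eps_R^c$ to $\dim\cW$. So it only remains to twist by the sign of the
permutation action of $\norm_H(Q)$ on $\{R\mid\eps_R=-1\}$.

\emph{Step 2. Put $L:=O_{\ell'}(H)$ and $P_1:=\cent_P(L)$. Then
$\cent_V(P_1)=0$.}

Suppose that $V_1:=\cent_V(P_1)\ne0$. Since $H=\cent_H(L)\norm_H(P_1)$, the
kernel of $L$ on $V_1$ is normal in $H$, hence trivial. An element $x\in X$ has
no fixed vectors on $V_1$, so it has non-trivial image in $P/P_1$. Let $z$ be a
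power of this image of order $\ell$. Suppose that $z$ centralises an
$x$-invariant Sylow $r$-subgroup of $L$ for every odd prime $r$. Then
$[L,z]\le O_2(L)\le O_2(H)=1$, which is false. So ($*$) applies to $V_1$ and gives
a contradiction.

\emph{Step 3. Reduction to components.}
Let $M:=LO^{\ell'}(H)$, let $E$ be the product of the components of $H$ of order
divisible by $\ell$, and put $Y:=\cent_M(E)$. By~(\ref{eq:struct}) we have
$M=EY$ and $P_1=(P\cap E)\times O_\ell(H)$, and $Y$ centralises $P_1$. Moreover
$H=MN$, where $N=\norm_H(P)$. By Step~1 there is a linearisation on $Y$ which is
normalised at all $2$-elements, and which is therefore $H$-invariant. We also fix
a linearisation on $N$ as in Step~1, with $Q=P$. The two agree on $Y\cap N$.

In Step~4 we show for each component $S$ of $E$ that
\begin{enumerate}[\rm(i)]
 \item there is a linearisation on $S$, necessarily unique; and
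 \item the linear character $\tau_S$ of $\norm_S(P_S)$ by which it differs from
  the one on $N$ extends to a linear character of $\norm_N(S)$ which is trivial
  on $\cent_N(S)$.
\end{enumerate}
As $Z(E)$ has odd order, the linearisations on $Y$ and on the components then
combine to an $H$-invariant one on $M$. On $M\cap N$ it differs from the one on
$N$ by $\prod_S\tau_S$. By~(ii) and tensor induction this product extends to a
linear character of $N$. After twisting by it, the two linearisations combine to
one on $H=MN$, as required.

\emph{Step 4. The components.}
Put $P':=\cent_P(S)$. If $\cent_V(P')=0$, then Step~1 with $Q=P'$ gives a
linearisation on $S$ which is normalised at all $2$-elements. So (i) holds and
$\tau_S=1$.

Otherwise each $x_S$, $x\in X$, acts without fixed vectors on the non-zero
$S$-module $\cent_V(P')$. In particular $x_S\ne1$. By~(\ref{eq:J}), $S$ has no
proper $X_S$-embedded subgroup. Hence $P_S$ is not cyclic,
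$S/Z(S)\ne\PSL_2(\ell^a)$, and some $x_S$ has a centraliser which does not
normalise $P_S$. Suppose that $S$ is of Lie type in odd characteristic. Then this
$x_S$ is not regular, so it lies in a proper parabolic subgroup and acts
faithfully on its unipotent radical. This contradicts ($*$).

So $S/Z(S)$ is of Lie type in characteristic $2$, or alternating, or the Monster.
In the first and last case the Schur multiplier has odd order, which gives~(i).
If $S=\fA_n$, then some $x_S$ fixes at least $\ell$ points, as otherwise
$\norm_S(P_S)$ would be $X_S$-embedded. By Step~1 there is a linearisation on
$\cent_H(x)\ge\fA_4$. Since the non-trivial class in $H^2(\fA_n,\CC^\times)$
remains non-trivial on $\fA_4$, again (i) holds.

The character $\tau_S$ has $2$-power order, so it is trivial on $Z(S)$, and (ii)
holds if $\Out(S)$ has cyclic Sylow $2$-subgroups. In the remaining cases $S$ is
defined over $\FF_q$ with $q\ge4$ even. Then the Levi subgroup $\cent_S(P_S)$ has
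no non-trivial linear character of $2$-power order. So $\tau_S$ is a character of
the relative Weyl group $\norm_S(P_S)/\cent_S(P_S)$, and (ii) follows from
Lemma~\ref{lem:refl}(a), applied to the Brauer lift of $\Omega_1(P_S)$.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:B}, assuming Theorem~\ref{thm:qs}]
We show that $\cM(G)=\cM(H)$ for all $X$-embedded $H$ by induction on $|G:Z|$.
We may assume that $\nu$ is faithful, that $Z=O_{\ell'}(Z(G))$ and that $H_0<G$.
It suffices to find \emph{one} proper $X$-embedded subgroup $J$ with
$\cM(G)=\cM(J)$. Indeed, by induction $\cM(J)=\cM(H_0)=\cM(H)$ for every proper
$X$-embedded subgroup $H$.

\emph{Step 1. We may assume that $G=LH_0$ for every normal $\ell'$-subgroup
$L>Z$.}

Suppose that $J:=LH_0<G$. Let $\theta\in\Irr(L\mid\nu)$ and $T:=G_\theta$. Then
$\theta$ has an extension $\hat\theta$ to a central extension $\hat T$ of $T$ by
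an $\ell'$-group. The characters of $T$ above $\theta$ are the $\hat\theta\beta$,
where $\beta\in\Irr(\hat T/L)$ lies above a fixed character of this central
subgroup. The same description holds for $T\cap J$. By Lemma~\ref{lem:emb}(b) and
coprime action, the image of $T\cap J$ in $\hat T/L$ is embedded for the image of
$X\cap T$. As $|T:L|<|G:Z|$, induction applies to $\hat T/L$. The Clifford
correspondence and Lemma~\ref{lem:emb}(b) now give $\cM(G)=\cM(J)$.

In Steps~2 and~3 we assume that $O_{\ell'}(G)>Z$. Let $K/Z$ be a chief factor of
$G$ of $\ell'$-order, so that $G=KH_0$.

\emph{Step 2. The case that $V:=K/Z$ is abelian.}

Here $K\cap H_0=Z$, so $\cent_V(x)=0$ for all $x\in X$. Exactly one
$\theta\in\Irr(K\mid\nu)$ is fixed by an element of $X$. It is $G$-invariant, and
$\theta_x=\nu$. By Lemma~\ref{lem:glaub} it suffices to show that $\theta$ and
$\nu$ define the same class in $H^2(G/K,\CC^\times)$. If $K$ is abelian, then
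$\theta$ is an invariant linear extension of $\nu$ and this is clear. Otherwise
$Z(K)=Z$ and $\nu$ is fully ramified in $K$.

Suppose that $|V|$ is odd. Pass to a central extension by an $\ell'$-group in
which $\nu$ extends to $H_0$. By Isaacs' theorem \cite[Thm~9.1]{Is73} there is a
subgroup $U$ with $KU=G$ and $K\cap U=Z$, and a bijection
$\Irr(U\mid\nu)\to\Irr(G\mid\theta)$ which multiplies degrees by $\theta(1)$. We
may assume that $P\le U$. Then $U$ is $X$-embedded, as $\cent_V(x)=0$ for
$x\in X$, so $U=H_0$. Hence $\theta$ extends to $G$, as required.

Suppose that $|V|$ is even. The group $C:=\cent_{H_0}(V)$ is normal in $G$, so
$O_{\ell'}(C)=Z$ by Step~1. By~(\ref{eq:struct}), $[C,P]$ therefore lies in
$ZO^{\ell'}(C)$. Commutation gives a $P$-equivariant homomorphism
$C\to\operatorname{Hom}(V,Z)$, which is trivial on $ZO^{\ell'}(C)$. Its image is
thus centralised by $P$, hence trivial. So $C$ centralises $K$, and
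Proposition~\ref{prop:weil} applies to $H_0/C$. It shows that $\theta$ extends to
$K\rtimes H_0$, and so the two classes agree.

\emph{Step 3. The case that $K/Z=T_1\times\cdots\times T_k$ is non-abelian.}

Let $K_j$ be the component of $K$ covering $T_j$. The Sylow $\ell$-subgroups of
$\Aut(T_j)$ are cyclic and conjugate to groups of field automorphisms, since
$\ell\nmid|T_j|$. For $x\in X$ let $x_j$ generate the stabiliser of $T_j$ in
$\langle x\rangle$. Then $\cent_K(x)$ projects onto $\cent_{T_j}(x_j)\ne1$.

First suppose that $K\cap H_0$ does not project onto $T_j$. Then every $x_j$ acts
non-trivially on $T_j$. Let $Q_j$ be the subgroup of order $\ell$ in the image of
$\norm_P(K_j)$ in $\Aut(K_j)$. It lies in the image of $\langle x_j\rangle$ for
all $x\in X$. So the subgroup $J$ of all elements which permute the $Q_j$ is
proper and $X$-embedded, and $J\cap K=Z\prod_j\cent_{K_j}(Q_j)$. By Dade's
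theorem, the $Q_j$-Glauberman correspondence for $K_j$ satisfies $\ge_c$ for
every group of automorphisms normalising $Q_j$ \cite[Thm~5.13]{NS14}.

Now suppose that $K\cap H_0$ projects onto each $T_j$. Then $(K\cap H_0)/Z$ is a
product of full diagonal subgroups over blocks of $n>1$ factors. Put
$J:=\norm_G(K\cap H_0)$, so that $J\cap K=H_0\cap K$. The stabiliser in $J$ of a
block acts on $T_1^n$ through $\Aut(T_1)\times\fS_n$. Let $(\alpha,\pi)$ be the
automorphism induced by a generator of the stabiliser of this block in
$\langle x\rangle$. Its fixed points lie in the diagonal. This forces $\pi$ to be
an $n$-cycle and $\cent_{T_1}(\alpha^n)=\cent_{T_1}(\alpha)$. So $n$ is a power
of $\ell$, and $\alpha=1$.

The $\pi$-invariant characters of the product of the components in the block are
of the form $\vartheta^{\otimes n}$. The Glauberman correspondent of
$\vartheta^{\otimes n}$ on the diagonal is $\vartheta^\sigma$, where the Galois
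automorphism $\sigma$ raises $\ell'$-roots of unity to their $n$th power. Let
$\cP$ be a projective representation of $K_1\rtimes\Aut(K_1)_\vartheta$
associated with $\vartheta$, whose factor set consists of $\ell'$-roots of unity.
Then $\cP^{\otimes n}$, with $\fS_n$ permuting the tensor factors, and
$\cP^\sigma$ show that this correspondence also satisfies $\ge_c$.

In both cases we take the product of these correspondences. The resulting
bijection satisfies the assumptions of Lemma~\ref{lem:glaub}, the condition
$\theta_x=\vhi_x$ holding by transitivity of the Glauberman correspondence. Hence
$\cM(G)=\cM(J)$.

\emph{Step 4. The case $O_{\ell'}(G)=Z$.}

By~(\ref{eq:struct}), $G$ is generated by $N$ and its components. As $H_0<G$,
some component $S$ has a proper $X_S$-embedded subgroup. Apply
Theorem~\ref{thm:qs} to the group of automorphisms of $S$ induced by
$\norm_N(S)$, and let $E$ and $J$ be as in~(\ref{eq:J}). Taking products we
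obtain a $J$-equivariant bijection $\theta\mapsto\vhi$ between subsets of
$\Irr(E)$ and $\Irr(E\cap J)$, such that
$(G_\theta,E,\theta)\ge_c(J_\vhi,E\cap J,\vhi)$. The characters of $G$ and $J$ not
lying above these subsets vanish on $X$. Write $x\in X$ as $x=x_Ex'$, with
$x_E\in P\cap E$ and $x'\in\cent_P(E)$. Then $\vhi(x_E)=\eps\theta(x_E)$ for a
sign $\eps$ independent of $x$, and $\cP(x')$, $\cP'(x')$ are the same scalar. So
the characters afforded by $\cP\otimes\cQ$ and $\cP'\otimes\cQ$ agree on $X$ up to
the sign $\eps$. Their degrees have the same $\ell$-part, and they lie above the
same character of $Z$. Lemma~\ref{lem:emb}(b) gives $\cM(G)=\cM(J)$.
\end{proof}

\section{Small cases and alternating groups}   \label{sec:small}

We turn to Theorem~\ref{thm:qs}. We may assume that $S$ is the universal
$\ell'$-covering group of $\bar S:=S/Z(S)$. Note that $1\notin X$.

For $\ell=2$, by Walter's theorem $\bar S$ is $\SL_2(2^a)$, $\PSL_2(q)$ with
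$q\equiv\pm3\pmod8$ and $q>5$, $J_1$, or $\tw2G_2(q)$ with $q>3$. Except in the
first case, the centraliser of an involution is a maximal subgroup which does not
contain $N$. So only $\SL_2(2^a)$ has a proper $X$-embedded subgroup.

For $\ell\ge11$, the group $\bar S$ is one of the following: $\PSL_2(\ell^a)$; a
group of Lie type in characteristic different from $\ell$; $\fA_n$ with
$n<\ell^2$; a sporadic group or the Tits group, with $|P|=\ell$; or the Monster,
with $\ell=11$. In the Monster, $N$ is maximal and does not contain
$\cent_S(x)=11\times M_{12}$ \cite{Atlas}, so there is nothing to prove.

\begin{prop}
 Theorem~\ref{thm:qs} holds if $\bar S=\PSL_2(q)$, with $q$ a power of $\ell$.
\end{prop}

\begin{proof}
Take $U=N$. By \cite[Thm~B]{CS} there is an $\Aut(S)_P$-equivariant bijection
$\Irr_{\ell'}(S)\to\Irr(N)$ satisfying $\ge_c$. The only other character of $S$ is
the Steinberg character, which vanishes on $X$. On either side, the characters
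fixed by the diagonal automorphisms take a constant value $\pm1$ on
$P\setminus\{1\}$. For odd $q$ there remains one pair of characters above each
character of $Z(S)$. Up to a sign, both characters of a pair take the values
$(-1\pm\sqrt{\eps q})/2$ on the two classes in $P\setminus\{1\}$, in opposite
orders, where $\eps=(-1)^{(q-1)/2}$. If necessary we interchange the two images
of a pair. This preserves equivariance, as $\Out(S)$ is abelian. It preserves
$\ge_c$, as the stabilisers in $\Out(S)$ are cyclic.
\end{proof}

\begin{prop}   \label{prop:cyc}
 Let $\ell\ge11$. Theorem~\ref{thm:qs} holds if $\bar S$ is $\fA_n$ with $n<2\ell$,
 a sporadic group, the Tits group, a Suzuki group, a Ree group $\tw2G_2(q)$, or a
 group of Lie type with exceptional Schur multiplier.
\end{prop}

\begin{proof}
Apart from the Monster with $\ell=11$, in all these cases $P$ is a cyclic trivial
intersection subgroup, and $\Out(S)$ has cyclic Sylow subgroups. Take $U=N$. Let
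$B$ be a block of positive defect, and $b$ its Brauer correspondent. By Dade's
theory \cite{Da66}, the non-exceptional characters of $B$ and $b$ all agree up to
sign on $P\setminus\{1\}$. If the exceptional multiplicity is $1$, this holds for
all characters of $B$ and $b$. Otherwise the exceptional characters correspond
canonically, with equal values on $P\setminus\{1\}$ up to sign. By \cite{KS16},
$\Irr(B)$ and $\Irr(b)$ are isomorphic $A_B$-sets. Hence so are the subsets of
non-exceptional characters. This gives $f$, and $\ge_c$ holds automatically.
\end{proof}

\begin{prop}
 Let $\ell\ge11$. Theorem~\ref{thm:qs} holds if $\bar S=\fA_n$ with
 $2\ell\le n<\ell^2$.
\end{prop}

\begin{proof}
Write $n=a\ell+r$ with $0\le r<\ell$. If some $x\in X$ fixes more than $\ell$
points, then the $N$-conjugates of $\cent_S(x)$ generate $S$. So each $x\in X$ has
either $a$ cycles of length $\ell$, or $a-1$ such cycles, the latter only if
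$r=0$. Let $\tilde S$ be a double cover of $\fS_n$, and $\tilde U$ the preimage of
$(\fS_\ell\wr\fS_a)\times\fS_r$. Then $U:=\tilde U\cap S$ is $X$-embedded. Each
$x\in X$ is centralised by an element of $\tilde U\setminus U$, and $\Out(S)$ has
order $2$. So it suffices to find a bijection for $\tilde S$ and $\tilde U$ which
preserves central characters, $\ell$-parts of degrees and values up to sign, and
commutes with multiplication by the sign character.

We begin with the characters of $\fS_n$. Those which are non-zero on $X$ are
labelled by partitions $\la$ of $\ell$-weight $w=a$, or of weight $w=a-1$ if
$r=0$. Let $\kappa$ be the $\ell$-core of $\la$ and $\bla=(\la^i)_i$ its
$\ell$-quotient. Let $h_i\vdash\ell$ be the hook whose quotient is a single box in
position $i$. The characters of $\fS_\ell\wr\fS_a$ are labelled by assigning a
partition to each $\mu\vdash\ell$, with total size $a$. We assign $\la^i$ to
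$h_i$. If $w=a$ we multiply by $\chi^\kappa\in\Irr(\fS_r)$, and if $w=a-1$ we
assign the partition $(1)$ to $\kappa\vdash\ell$. This map commutes with
multiplication by the sign character and preserves $\ell$-parts of degrees. The
characters outside its image vanish on $X$.

Let $t$ run over the standard tableaux of shape $\bla$, let $i(t)$ be the
component of $t$ containing the entry $1$, and let $c\in\fS_\ell$ be an
$\ell$-cycle. The sign of a sequence of $\ell$-hook removals depends only on its
two ends. So by the Murnaghan--Nakayama rule, $\chi^\la(x)$ equals up to sign
\begin{equation}   \label{eq:MN}
 \sum_t\chi^\kappa(1)\quad\text{if $x$ has $w$ cycles},\qquad
 \sum_t\frac{\chi^{h_{i(t)}}(1)}{\chi^{h_{i(t)}}(c)}
   \quad\text{if $x$ has $w-1$ cycles},
\end{equation}
and it is zero if $x$ has more than $w$ cycles. Restriction to the base group
$\fS_\ell^a$ gives the same expressions for the corresponding character of the
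wreath product. Both cases of~(\ref{eq:MN}) can occur only for $w=a$. Then the
degrees are prime to $\ell$, and the congruence
$\chi(x)\equiv\chi(1)\pmod\ell$ shows that the sign is the same in both.

For spin characters, put $\zeta:=\chi$ if $\chi$ is self-associate, and
$\zeta:=\sqrt2\,\chi$ otherwise. On even elements these functions are
multiplicative under twisted outer products. Now $\la$ is a strict partition, with
$\ell$-bar core $\kappa$ and bar quotient
$\bla=(\la^0,\ldots,\la^{(\ell-1)/2})$, where $\la^0$ is strict. The $h_i$ are
$(\ell)$, for $i=0$, and the partitions $(\ell-i,i)$. Only $h_0$ is
self-associate, and $|\zeta^{h_i}(c)|$ equals $1$ for $i=0$ and $\sqrt2$
otherwise.

By Morris' recursion \cite[Thm~10.1]{HH92}, the removal of an $\ell$-bar
contributes a factor $\pm1$ to $\zeta^\la$ if it deletes a part equal to $\ell$.
Otherwise it contributes $\pm\sqrt2$ and changes the associate type. The first
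kind of removal occurs $l(\la^0)$ times on the way to $\kappa$, where $l$ denotes
the number of parts. The total sign again depends only on the two ends
\cite{MO88}. So $\zeta^\la(x)$ is given by~(\ref{eq:MN}) with $\zeta$ in place of
$\chi$, using shifted tableaux on $\la^0$, and multiplied by
$2^{(w-l(\la^0))/2}$. The associate type of $\la$ differs from that of $\kappa$ by
the parity of $w-l(\la^0)$.

On the other side we use the graded Clifford theory of wreath products (see
\cite{MO90}). It assigns a strict partition to each self-associate $\mu$, and an
ordinary partition to each of the others. On restriction to the base group,
$\la^0$ contributes its shifted standard tableaux, with the factor
$2^{(|\la^0|-l(\la^0))/2}$. Each other $\la^i$ contributes its standard tableaux,
with the factor~$1$. The contributions to the associate type are
$|\la^0|-l(\la^0)$ and $|\la^i|$, respectively. Inserting the values
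$\zeta^{h_i}(c)$ gives the same values and types as for $\zeta^\la$. So the same
assignment of labels works.
\end{proof}

\section{Groups of Lie type in non-defining characteristic}   \label{sec:lie}

It remains to treat the case $\ell\ge11$ and $S=G:=\bG^F$, where $\bG$ is simple
and simply connected in characteristic $p\ne\ell$. Here $F$ is a Frobenius map for
an $\FF_q$-structure, or $G$ is of type $\tw2F_4$. Let $d$ be the order of $q$
modulo $\ell$. For $\tw2F_4$ the prefix $d$ refers to the cyclotomic factor over
$\QQ(\sqrt2)$ belonging to $\ell$. We use \cite{GM20} as a general reference.

As $P$ is abelian, it is the Sylow $\ell$-subgroup of $\bT^F$ for a Sylow
$d$-torus $\bT$, and $N=\norm_G(\bT)$. Put $\bL_0:=\cent_\bG(\bT)$. The group
$W_d:=N/\bL_0^F$ is a complex reflection group, $\ell$ divides neither $|W_d|$ nor
$|Z(G)|$, and $\bC_x:=\cent_\bG(x)$ is a $d$-split Levi subgroup for all $x\in P$
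\cite[\S2]{Ma14}.

\subsection{Generic subnormalisers}
Put
$$\bK:=\langle\bC_x\mid x\in X\rangle,\qquad K:=\bK^F,\qquad U:=KN.$$
Then $\bK$ is connected reductive, and $U$ is $X$-embedded. When $X$ is a single
$N$-class, $U$ is the generic subnormaliser of \cite{Ma26a,Ma26b}.

Each reflecting hyperplane $h$ of $W_d$ determines a $d$-split Levi subgroup
$\bM_h$ which is minimal above $\bL_0$. Each root outside $\bL_0$ belongs to
exactly one $\bM_h$. So $\bK$ is generated by $\bL_0$ and the $\bM_h$, for $h$ in a
union of $W_d$-classes. If there is only one class, then $\bK$ is $\bL_0$ or $\bG$.
In the other cases we read off $\bK$ from the root system. We say that $\bC_x$ is
\emph{of linear type} if its components of order divisible by $\ell$ are of type
$A_m(\eps q')$ with $q'\equiv\eps\pmod\ell$.

Let $G$ be classical; for $p=2$ we regard type $B_n$ as $C_n$. Then $W_d$ is
$G(m,1,a)$ or $G(m,2,a)$. It permutes the summands $V_1,\ldots,V_a$ of the natural
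module $V_0\oplus V_1\oplus\cdots\oplus V_a$, where $V_0$ is the fixed space of $P$.
\begin{itemize}
 \item The diagonal reflections give the roots of the classical groups on the
  $V_0\oplus V_i$. They generate $\bG$ if $V_0\ne0$, and a product of $a$ groups of
  $d$-rank one if $V_0=0$. Together with any further class they generate $\bG$.
 \item The other reflections give the roots joining $V_i$ and $V_j$. If only these
  occur, then all $\bC_x$ are of linear type. For $V_0=0$ they generate $\bG$. The
  exceptions are $\Sp_{2n}$ with $p=2$, where they generate $\SO_{2n}$, and type
  $D_n$ with $a=2$, where they form two classes, each of which alone generates a
  proper subgroup.
\end{itemize}
For exceptional types, the cases with $\bL_0\ne\bK\ne\bG$ are as follows. Here $T_i$
is a torus of dimension $i$.
$$\begin{array}{c|c|c|l}
 G& d& W_d& \bK\\ \hline
 G_2& 1,2& G_2& A_2\ \text{(long roots, or short if $p=3$)}\\
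 \tw3D_4& 1,2& G_2& A_2T_2\\
 F_4& 1,2,3,6& F_4\text{ or }G_5& D_4\ \text{(long roots, or short if $p=2$)}\\
 E_6,\ \tw2E_6& 1,2,3,6& F_4\text{ or }G_5& D_4T_2\\
 E_7& 3,6& G_{26}& E_6T_1\\
 \tw2F_4& \bT\text{ split}& G(8,8,2)& B_2B_2
\end{array}$$
The only other case with two classes is $E_8$ with $d=8,12$. There each class
contributes at least $96$ roots, and no proper subsystem of that size is stable
under $W_d$.

\begin{rem}
 The table differs from the list of cases considered in \cite{Ma26b} in two ways.
 The last row does not appear there. Also, the overgroups of $N$ considered there
 in $E_7$ for $d=4$ and in $E_8$ for $d=8$ contain none of the $\bM_h$, so they do
 not arise as $U$.
\end{rem}

In summary, if $\bL_0\ne\bK\ne\bG$ then one of the following holds.
\begin{enumerate}[\rm(K1)]
 \item All $\bC_x$, $x\in X$, are of linear type.
 \item $G$ is classical and all components of $\bK$ have $d$-rank at most one.
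 \item $d\in\{3,6\}$, $\bK$ is of type $\tw3D_4$, $E_6$ or $\tw2E_6$, and each
  $\bC_x$ has at most one component of positive $d$-rank, of type $A_2(\pm q)$ or
  $\tw3D_4(q)$.
\end{enumerate}

\begin{lem}
 If $\bK=\bG$, then $G$ has no proper $X$-embedded subgroup.
\end{lem}

\begin{proof}
For $\tw2F_4(q)$ this follows from \cite{Ma91}: either $N$ is maximal, or its only
proper overgroup other than itself is the group $\Sp_4(q).2$ from the table. For
Frobenius maps, Malle \cite{Ma26a} has shown that $\Sub_G(x)$ is the generic
subnormaliser of $x$, with a single exception for $\ell=5$ (see also
\cite[\S3.1]{Ma26b}). So we are done unless two elements of $X$ have proper generic
subnormalisers, neither of which contains the other. By the above description, $G$
is then symplectic with $p=2$, of type $D_n$ with $a=2$, of type $G_2$ with $p=3$,
or of type $F_4$ with $p=2$. One of the two subgroups is of type
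$\GO_{2n}^\pm(q)$, $\GL_n(\pm q).2$, $\GO_n^+(q^2).2$, $\SL_3(\pm q).2$,
$D_4(q).\fS_3$ or $\tw3D_4(q).3$. This subgroup is maximal in $G$
\cite{BHR,KL90,LSS92}, so the two together generate $G$.
\end{proof}

From now on $\bK\ne\bG$, so that $U<G$. We enlarge $X$ to the set of all $x\in P$
with $\bC_x\le\bK$.

Let $\bG\le\tilde\bG$ be a regular embedding, and write $\tilde\bH:=\bH Z(\tilde\bG)$
for $\bH\le\bG$. The group $\tilde\bK$ may have disconnected centre. Let $\bS$ be
its abstract maximal torus, that is, a Borel subgroup modulo its unipotent radical.
Put
$$\bK^\sharp:=(\tilde\bK\times\bS)/Z(\tilde\bK),$$
and $\bL^\sharp:=\tilde\bL\bS$ for Levi subgroups $\bL$ of $\bK$. The group
$\bK^\sharp$ has connected centre $\bS$. All bijective endomorphisms of $\tilde\bK$
act on it canonically. We write $\tilde G$, $\tilde K$, $K^\sharp$, and so on, for
the groups of $F$-fixed points, taken modulo the Sylow $\ell$-subgroup of
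$Z(\tilde\bG)^F$. The latter is a direct factor of $\tilde\bG^F$ and plays no role.
Thus $\tilde G/G$ is an $\ell'$-group.

Put $\Xi:=\Irr(\tilde G/G)$. Let $E$ be the group of field and graph automorphisms
of $\ell'$-order which stabilise the $G$-class of $\bK$, and set
$$\Gamma:=\Xi\rtimes E,\qquad\tilde U:=\tilde KU,\qquad\hat U:=U\norm_{GE}(P).$$
Then $\hat U/U\cong E$. The group $A$ of Theorem~\ref{thm:qs} is induced by
elements of $\tilde U\hat U$.

\subsection{Character values}
Let $\bH$ be $\tilde\bG$ or $\bK^\sharp$. A \emph{cuspidal pair} $(\bL,\theta)$ of
$\bH$ consists of a $d$-split Levi subgroup $\bL$ and a character
$\theta\in\Irr(L)$ with Jordan decomposition $(s,\la)$, subject to two conditions:
$\la$ is a $d$-cuspidal unipotent character of $\cent_{\bL^*}(s)$, and the centres
of $\cent_{\bL^*}(s)$ and $\bL^*$ have the same Sylow $d$-torus. The group
$W_H(\theta):=\norm_H(\bL,\theta)/L$ is the relative Weyl group of
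$(\cent_{\bL^*}(s),\la)$ in $\cent_{\bH^*}(s)$.

Combining Jordan decomposition with the $d$-Harish-Chandra theory of unipotent
characters \cite[Thm~3.2]{BMM93} gives the following. For every $d$-split Levi
subgroup $\bC\ge\bL$ there are characters $\chi^C_{\theta,\eta}\in\Irr(C)$ and signs
$\eps_\eta$, for $\eta\in\Irr(W_C(\theta))$, with these properties.
\begin{enumerate}[\rm(H1)]
 \item The $\chi^H_{\theta,\eta}$, with $(\bL,\theta)$ taken up to conjugacy, are
  the distinct irreducible characters of $H$. The character $\chi^H_{\theta,\eta}$
  has height zero in a block with defect group $Z(L)_\ell$ (see
  \cite[Thm~4.1, Lemma~4.16]{CE99} and \cite[\S2]{Ma14}).
 \item The linear map sending $\eps_\mu\chi^C_{\theta,\mu}$ to
  $\sum_\eta\langle\Ind\mu,\eta\rangle\eps_\eta\chi^H_{\theta,\eta}$ agrees with
  $R_\bC^\bH$ on uniform functions.
 \item The labelling is equivariant for bijective endomorphisms commuting with
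  $F$, and for multiplication by linear characters of $H/[\bH,\bH]^F$
  \cite[Thms~3.1, 3.4]{CS13}.
\end{enumerate}

Let $\bL\ge\bL_0$ be a $d$-split Levi subgroup of $\bG$ such that
$D:=Z(\bL)^F_\ell$ meets $X$, and let $(\tilde\bL,\theta)$ be a cuspidal pair of
$\tilde\bG$. We call such a pair \emph{relevant}. It satisfies $\bL\le\bK$, and
$\norm_{GE}(\bL)\le\hat U$ by Lemma~\ref{lem:emb}(a). As $Z(\tilde\bL)$ is connected,
$\theta$ extends to $L^\sharp$. The group $\Delta:=\Irr(K^\sharp/\tilde K)$ permutes
the extensions $\theta^\sharp$ simply transitively, and the
$(\bL^\sharp,\theta^\sharp)$ are cuspidal pairs of $\bK^\sharp$. Up to conjugacy we
obtain in this way all cuspidal pairs of $\tilde\bG$ and of $\bK^\sharp$ which belong
to blocks whose defect groups contain a conjugate of an element of $X$.

Let $\Omega$ be the stabiliser of $(\tilde\bL,\theta)$ in $\Xi\rtimes\hat U$, taken
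modulo $\bL^F$. Put
$$\Delta_1:=\Irr(K^\sharp/K),\qquad W:=W_{\tilde G}(\theta),\qquad
  W^\circ:=W_{K^\sharp}(\theta^\sharp).$$
Since $\Delta_1/\Delta=\Xi$, the group $\Omega$ is also the stabiliser of
$(\bL^\sharp,\theta^\sharp)$ in $\Delta_1\rtimes\hat U$, modulo $\bL^F$. So
$W^\circ\le W$ are normal subgroups of the $\ell'$-group $\Omega$, and
$\Omega/W\le\Gamma$. They act as reflection groups on the Brauer lift $V$ of
$\Omega_1(D)$. By (H1) and (H3), the stabilisers of $\chi^{\tilde G}_{\theta,\eta}$
in $\Gamma$ and of $\chi^{K^\sharp}_{\theta^\sharp,\eta^\circ}$ in
$\Delta_1\rtimes\hat U/K$ are
\begin{equation}   \label{eq:stab}
 \Omega_\eta/W\qquad\text{and}\qquad\Omega_{\eta^\circ}/W^\circ.
\end{equation}

For $y\in X\cap D$ let $W_y$ be its stabiliser in $W$. As $\tilde\bC_y$ has
connected centre, $W_y=W_{\tilde C_y}(\theta)=W_{C_y^\sharp}(\theta^\sharp)$, so
$W_y\le W^\circ$. Define a linear form $\Phi_y$ on the class functions of $W_y$ by
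$\Phi_y(\mu):=\eps_\mu\chi^{\tilde C_y}_{\theta,\mu}(y)$. Define $\Phi^\sharp_y$ in
the same way from the labelling for $\bK^\sharp$.

For $x\in X$, the value of a character at $x$ is that of its Lusztig restriction to
the centraliser of $x$ \cite[Cor.~3.3.13]{GM20}, and the characteristic function of
a semisimple class is uniform. The $\tilde C_x$-classes of conjugates of
$(\tilde\bL,\theta)$ inside $\tilde\bC_x$ correspond to the $W$-orbits on
$x^G\cap D$, and similarly for $\bK^\sharp$. So (H2) gives
\begin{equation}   \label{eq:val}
\begin{aligned}
 \eps_\eta\chi^{\tilde G}_{\theta,\eta}(x)
   &=\frac1{|W|}\sum_{y\in x^G\cap D}|W_y|\,\Phi_y(\eta|_{W_y}),\\
 \eps_{\eta^\circ}\chi^{K^\sharp}_{\theta^\sharp,\eta^\circ}(x)
   &=\frac1{|W^\circ|}\sum_{y\in x^K\cap D}|W_y|\,\Phi^\sharp_y(\eta^\circ|_{W_y}).
\end{aligned}
\end{equation}

\begin{lem}   \label{lem:match}
 The labelling for $\bK^\sharp$ can be chosen $(\Delta_1\rtimes\hat U)$-equivariant
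 and such that $\Phi_y^\sharp=\Phi_y$ for all relevant pairs and all $y\in X\cap D$.
\end{lem}

\begin{proof}
The centralisers of $s$ in the duals of $\tilde\bC_y$ and of $\bC_y^\sharp$ have the
same unipotent characters. So it suffices to make the two labellings of the
$d$-Harish-Chandra series above $\la$ by $\Irr(W_y)$ agree. We may assume that
$\bK\ne\bL_0$.

Let $h$ be a reflecting hyperplane of some $W_y$, and $W_h$ its cyclic stabiliser in
$W_y$. On the corresponding Levi subgroup of relative rank one, the two labellings
differ by a permutation $\pi_h$ of $\Irr(W_h)$. This depends $\Omega$-equivariantly
on $h$. The labelling for $\bK^\sharp$ may be changed, on all Levi subgroups at once
and without affecting (H2), by any of the following operations on an irreducible
factor of $W^\circ$:
\begin{itemize}
 \item multiplication by a linear character;
 \item complex conjugation;
 \item an arbitrary permutation of the characters, if the factor is cyclic.
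\end{itemize}
A linear character of a reflection group can be prescribed freely on the $W_h$, for
$h$ in a set of class representatives \cite{St77}. In case (K1) all $W_h$ have order
$2$, so the first operation suffices to make all $\pi_h$ trivial. In case (K2) all
factors are cyclic. In case (K3) the $W_h$ have order $2$ or $3$, and a non-cyclic
factor of $W^\circ$ has at most one class of hyperplanes of order $3$. So here the
first two operations suffice, the cyclic factors being clear. Taking the linear
characters to be trivial on all other classes of hyperplanes, the change is
$\Omega$-equivariant. We transport it along the orbit of $(\bL^\sharp,\theta^\sharp)$.

Now the labellings agree in rank one. A group $W_y$ of larger rank is a product of
symmetric groups or is $G_4$. For these groups and their parabolic subgroups of rank
at least two, an irreducible character is determined by its restrictions to the
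proper parabolic subgroups. As both labellings intertwine induction with Lusztig
induction of unipotent characters, they agree by induction on the rank.
\end{proof}

\subsection{Bogomolov multipliers}
For a finite group $Y$, the \emph{Bogomolov multiplier}
$B_0(Y)\le H^2(Y,\CC^\times)$ consists of the classes $\alpha$ for which commuting
elements of $Y$ have commuting lifts. The twisted group algebra $\CC_\alpha Y$ has
at most $k(Y):=|\Irr(Y)|$ simple modules, with equality precisely when
$\alpha\in B_0(Y)$. By \cite{Bo87}, $B_0(Y)$ is the unramified Brauer group of $M/Y$
for any faithful linear representation $M$, and so is a birational invariant of
$M/Y$. It vanishes if $Y$ is abelian-by-cyclic, and it vanishes if it does so for all
Sylow subgroups of $Y$.

\begin{lem}   \label{lem:refl}
 Let a finite group $\Omega$ act linearly on $V$. Let $W^\circ\le W$ be normal
 subgroups which act faithfully as products of relative Weyl groups of unipotent
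 $d$-cuspidal pairs.
 \begin{enumerate}[\rm(a)]
  \item Every irreducible character of $W$, or of $W^\circ$, extends to its
   stabiliser in $\Omega$.
  \item If the groups come from a relevant pair, then
   $B_0(\Omega_{\eta^\circ}/W^\circ)\cong B_0(\Omega_{\eta^\circ}/W_{\eta^\circ})$ for
   all $\eta^\circ\in\Irr(W^\circ)$.
 \end{enumerate}
\end{lem}

\begin{proof}
Let $W_j$ be the irreducible factors of $W$, acting on subspaces $V_j$.

(a) The quotient $\norm_{\GL(V_j)}(W_j)/W_j\CC^\times$ has cyclic Sylow subgroups.
Indeed, by \cite[Prop.~3.13]{BMM99} this holds for all irreducible reflection groups
except possibly $G(3,3,3)$, which is not a relative Weyl group. So the characters of
$W_j$ extend to their stabilisers in this normaliser. The same then holds for $W$ in
$\norm_{\GL(V)}(W)$, which is a product of wreath products of such normalisers and
of $\GL(V^W)$. The same argument applies to $W^\circ$.

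(b) By the Chevalley--Shephard--Todd theorem, the quotient of a representation by a
normal reflection subgroup is again a linear representation. So $\Omega$ acts
linearly on $M:=V/W^\circ$, and $W/W^\circ$ acts as a reflection group. Put
$W':=W_{\eta^\circ}/W^\circ$. We claim that $M/W'$ is
$\Omega_{\eta^\circ}$-equivariantly birational to a linear representation. Adding a
faithful representation of $\Omega_{\eta^\circ}/W_{\eta^\circ}$ to $M$ then proves~(b).

For the claim we may treat the factors separately, replacing $\Omega$ by the
stabiliser of $V_j$. So let $W$ be irreducible. The claim is clear if $W'$ is
generated by reflections. This is so if $W^\circ=1$ or if $W/W^\circ$ is cyclic. If
$W^\circ\ne1$ then $\bK\ne\bL_0$, so $W$ is $G(m,1,n)$, $G(m,2,n)$, a dihedral or
symmetric group, $F_4$, $G_4$, $G_5$, $G_{25}$ or $G_{26}$. The normal reflection
subgroups are listed in \cite[Prop.~3.12]{BMM99}. As $W^\circ\ne G(3,3,3)$, three
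cases with non-cyclic quotient remain.

If $W=F_4$ and $W^\circ=D_4$, then $W'$ is $\fS_3$ or has order $2$. So it is
generated by reflections.

Next let $W=G(m,e,n)$ with $e\le2$, and let $W^\circ=C_k^n$ be diagonal. Group the
coordinates into blocks, of sizes $n_i$, according to the components of
$\eta^\circ$. The group $\Omega_{\eta^\circ}$ is monomial and preserves each block. The
group $W'$ contains the reflection group $W'':=\prod_iG(m/k,e,n_i)$, and equals it if
$e=1$. If $e=2$, then $W'/W''$ acts on $M/W''$ only by signs on one coordinate for
each block, namely a power of the product of the coordinates of $V$ in that block.
These coordinates are semi-invariant under $\Omega_{\eta^\circ}$. A basis of the
lattice of $W'$-invariant Laurent monomials in them gives the required linear
coordinates.

Finally let $W=G(m,2,2)$, and let $W^\circ$ contain exactly one of the two
non-diagonal classes of reflections. If $m=4$, all three classes are conjugate under
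the normaliser of $W$, so we are in the previous case. If $m>4$, then $W/W^\circ$ is
the product of two cyclic reflection groups, each stable under $\Omega$. So $\Omega$
acts diagonally on $M$, and we conclude with Laurent monomials as before.
\end{proof}

\begin{lem}   \label{lem:B0}
 If $\Gamma_0\le\Gamma$ and $\Gamma_0\cap\Xi$ is trivial on $Z(\tilde G)$, then
 $B_0(\Gamma_0)=0$.
\end{lem}

\begin{proof}
Let $R$ be a Sylow subgroup of $\Gamma_0$, and $R_0:=R\cap\Xi$. Then $R_0$ is a group
of characters of the group of outer diagonal automorphisms, and $R/R_0$ is an abelian
subgroup of $E$. We may assume that $R$ is not abelian-by-cyclic. Then $R$ is a
$2$-group, $G$ is of untwisted type $A$ or $D$, and $R/R_0$ is generated by the
images of two elements $f,g$, where $g$ maps to a graph automorphism of order $2$.
If $R_0$ were a Klein four group, its centraliser would be abelian of index $2$. So
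$R_0=\langle a_0\rangle\ne1$ is cyclic and is inverted by $g$.

Let $\hat R$ be a central extension of $R$ by $\CC^\times$ in which commuting elements
have commuting lifts. Denote lifts of $f,g$ by the same letters, and let $\hat R_0$
be the preimage of $R_0$, which is abelian. Choose a lift $a$ of $a_0$ with
$a^g=a^{-1}$. As the involution of $R_0$ is central in $R$, the element $a$ has the
same order as $a_0$. The elements of $\hat R_0$ inverted by $g$ form the normal
subgroup $\pm\langle a\rangle$. Hence $a^f=za^k$ with $z=\pm1$ and $k$ odd. Observe
that
\begin{itemize}
 \item[($\dagger$)] if $h\in\hat R$, $g'\in\hat R_0g$ and
  $[h,g']\in\pm\langle a^2\rangle$, then $[h,g']\in\langle a^2\rangle$.
\end{itemize}
Indeed, multiplying $h$ by a suitable power of $a$ makes the commutator central, and
hence trivial.

Put $c:=[f,g]$. The image of $g^2$ is central in $R$, so $cc^g=[f,g^2]=1$ and
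$c\in\pm\langle a\rangle$. If $c\in\pm\langle a^2\rangle$, then
$c\in\langle a^2\rangle$ by ($\dagger$), and $[f,ga]=za^{1-k}c$ shows that $z=1$.
Otherwise we may take $a=c$, and $[f^2,g]=zc^{k+1}$ shows that $z=1$. In both cases
$\langle a\rangle$ is normal in $\hat R$ and contains $c$. So it contains the derived
subgroup of $\hat R$. As it meets $\CC^\times$ trivially, the extension splits.
\end{proof}

Lemma~\ref{lem:B0} applies to all subgroups of $\Omega/W$, because $\Omega$ fixes the
central character of $\theta$. Together with Lemma~\ref{lem:refl}(b) it gives
\begin{equation}   \label{eq:B0}
 B_0(\Omega_{\eta^\circ}/W^\circ)=0\qquad\text{for all }\eta^\circ\in\Irr(W^\circ).
\end{equation}

\subsection{The bijection}
We realise multiplication by linear characters as conjugation. Let
$\mu\le\CC^\times$ be the group of values of $\Xi$, and let $\xi\in\Xi$ act on
$\mu\times\tilde G$ by $g\mapsto\xi(g)g$. Put
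$$\cG:=(\mu\times\tilde G)\rtimes\Gamma,\qquad\cU:=(\mu\times\tilde U)\,\Xi\,\hat U\le\cG.$$
We only consider characters of these groups which lie above the inclusion
$\mu\to\CC^\times$. The group $\cG$ has the abelian Sylow $\ell$-subgroup $P$, and
$\cU$ is $X$-embedded in it.

Lusztig has shown that restriction from $\tilde G$ to $G$ is multiplicity free. We
also use the theorem of Cabanes and Sp\"ath known as $\mathbf A(\infty)$ (see
\cite[\S1.5]{CS}): below every character of $\tilde G$ there is a $\chi\in\Irr(G)$
which satisfies $(\tilde GE)_\chi=\tilde G_\chi E_\chi$ and extends to $GE_\chi$.

\begin{lem}   \label{lem:Ainf}
 Every $\tilde\chi\in\Irr(\tilde G)$ extends to its stabiliser in $\cG$. If
 $\tilde\psi\in\Irr(\tilde U)$ extends to its stabiliser in $\cU$, then
 $\tilde\psi|_U$ is multiplicity free. Moreover, it has a constituent $\psi$ which
 satisfies $(\tilde U\hat U)_\psi=\tilde U_\psi\hat U_\psi$ and extends to
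 $\hat U_\psi$.
\end{lem}

\begin{proof}
Choose $\chi$ below $\tilde\chi$ as in $\mathbf A(\infty)$. Then
$\Gamma_{\tilde\chi}\le\Xi E_\chi$. Extend $\chi$ to $GE_\chi$, let $\Xi$ act
trivially, and induce to $(\mu\times\tilde G)\Xi E_\chi$. On $\tilde G$ we obtain
$\Ind_G^{\tilde G}\chi$, which is multiplicity free. Its $\tilde\chi$-component is the
required extension.

Now let $M$ afford an extension of $\tilde\psi$. The eigenspaces of
$\Xi_{\tilde\psi}$ on $M$ are $U$-modules. They are permuted transitively by
$\tilde U$, and there are $|\Xi_{\tilde\psi}|$ of them. As $|\Xi_{\tilde\psi}|$ is the
norm of $\tilde\psi|_U$, they are irreducible and distinct. Let $\psi$ be afforded by
the trivial eigenspace, and let $\hat U_0$ be the stabiliser in $\hat U$ of the
$\Xi$-orbit of $\tilde\psi$. Induce $M$ to $(\mu\times\tilde U)\Xi\hat U_0$ and take
$\Xi$-fixed vectors. This gives an extension of $\psi$ to $\hat U_0$, and both claims
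on $\psi$ follow.
\end{proof}

For a group containing $P$ as a Sylow $\ell$-subgroup, let $\Irr_X$ denote the set of
its irreducible characters in blocks having a defect group which meets $X$. All other
characters vanish on $X$.

By \cite{OAI}, the number of irreducible Brauer characters in any block of any finite
group equals the number of classes of its weights. It is well known to follow that a
block with abelian defect group has as many ordinary irreducible characters as its
Brauer correspondent \cite{Al87}. By Lemma~\ref{lem:emb}(a), the relevant Brauer
correspondents for $\cG$ and $\cU$ are the same. Hence
\begin{equation}   \label{eq:count}
 |\Irr_X(\cG)|=|\Irr_X(\cU)|.
\end{equation}

\begin{prop}   \label{prop:tilde}
 There is a $\Gamma$-equivariant bijection
 $\tilde f:\Irr_X(\tilde G)\to\Irr_X(\tilde U)$ which preserves characters of
 $Z(\tilde G)$, $\ell$-parts of degrees, and values on $X$ up to a sign depending only
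 on the character. Every character in $\Irr_X(\tilde U)$ extends to its stabiliser in
 $\cU$.
\end{prop}

\begin{proof}
Form a group $\cK$ from $K^\sharp$, $\Delta_1$ and $\hat U$ in the same way as $\cU$ is
formed from $\tilde K$, $\Xi$ and $\hat U$. It is an extension of
$\mu'\times K^\sharp$ by $\Delta_1\rtimes\hat U/K$, where $\mu'$ is the group of values
of $\Delta_1$. Let $\cK_0$ be the preimage of $\Delta\rtimes U/K$. Taking
$\Delta$-fixed vectors is a Morita equivalence from $\CC K^\sharp\rtimes\Delta$ to
$\CC\tilde K$. It therefore identifies the modules of $\cK$ with those of $\cU$, and
the modules of $\cK_0$ with those of $\tilde U$.

We count characters. The outer sums below run over the $(\Xi\rtimes\hat U)$-orbits of
relevant pairs. By Lemma~\ref{lem:Ainf}, (\ref{eq:stab}) and Lemma~\ref{lem:refl}(a),
$$|\Irr_X(\cG)|=\sum_\theta\ \sum_{\eta\in\Irr(W)/\Omega}k(\Omega_\eta/W)
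  =\sum_\theta k(\Omega)
  =\sum_\theta\ \sum_{\eta^\circ\in\Irr(W^\circ)/\Omega}k(\Omega_{\eta^\circ}/W^\circ).$$
On the other hand, $|\Irr_X(\cU)|$ is the last sum with each
$k(\Omega_{\eta^\circ}/W^\circ)$ replaced by the number of simple modules of a twisted
group algebra. The twist is the obstruction to extending
$\chi^\sharp:=\chi^{K^\sharp}_{\theta^\sharp,\eta^\circ}$ to its stabiliser in $\cK$.
By~(\ref{eq:count}), all these obstructions lie in the Bogomolov multipliers. So they
vanish, by~(\ref{eq:B0}).

Choose extensions of $\chi^\sharp$ to $\cK_{\chi^\sharp}$ and of $\eta^\circ$ to
$\Omega_{\eta^\circ}$ for representatives of the orbits, and transport them along the
orbits. By Clifford theory, the characters $\eta$ of $W$ above $\eta^\circ$ and the
characters of $\cK_0$ above $\chi^\sharp$ are then both parametrised by the
$\beta\in\Irr(W_{\eta^\circ}/W^\circ)$. Let $\tilde\psi\in\Irr(\tilde U)$ correspond to
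the character of $\cK_0$ with parameter $\beta$, and put
$\tilde f(\chi^{\tilde G}_{\theta,\eta}):=\tilde\psi$. This is a $\Gamma$-equivariant
bijection. Since $\eta$ extends to $\Omega_\eta$, the character $\beta$ extends to its
stabiliser in $\Omega_{\eta^\circ}/W^\circ$. Hence $\tilde\psi$ extends to its
stabiliser in $\cU$. Both characters restrict to the same character of $Z(\tilde G)$ as
$\theta$ does, and both degrees have $\ell$-part $|P:D|$.

It remains to compare the values at $x\in X$. The $\Delta$-eigenspaces of a
$\cK_0$-module are permuted transitively by $L_0^\sharp$, which centralises $x$. So $x$
has the same trace on all of them. It follows that
$$\tilde\psi(x)=\frac{\beta(1)}{|W_{\eta^\circ}:W^\circ|}\sum_{u\in U/K}\chi^\sharp(x^u).$$
As $\cent_G(x)\le K$, the $x^u$ represent the distinct $K$-classes in $x^U$. Moreover
$x^U\cap D=x^G\cap D$. So (\ref{eq:val}) and Lemma~\ref{lem:match} give
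$$\eps_{\eta^\circ}\tilde\psi(x)
  =\frac{\beta(1)}{|W_{\eta^\circ}|}\sum_{y\in x^G\cap D}|W_y|\,\Phi_y(\eta^\circ|_{W_y}).$$
Now $\eta|_{W^\circ}$ is $\beta(1)$ times the sum of the $|W:W_{\eta^\circ}|$ conjugates
of $\eta^\circ$, and each of these conjugates gives the same sum over $y$. So by
(\ref{eq:val}) the right hand side equals $\eps_\eta\chi^{\tilde G}_{\theta,\eta}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qs}]
By Section~\ref{sec:small} we are in the situation of this section. By
$\mathbf A(\infty)$, Lemma~\ref{lem:Ainf} and Proposition~\ref{prop:tilde}, the
following three conditions hold.
\begin{itemize}
 \item The restrictions of $\Irr_X(\tilde G)$ to $G$ and of $\Irr_X(\tilde U)$ to $U$
  are multiplicity free.
 \item On both sides they have a constituent with the stabiliser and extension
  properties of $\mathbf A(\infty)$.
 \item The bijection $\tilde f$ is $\Gamma$-equivariant and preserves characters of
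  $Z(\tilde G)$.
\end{itemize}
These are the hypotheses of Sp\"ath's criterion \cite[Thm~2.12]{Sp12}. It is stated
there for characters of $\ell'$-degree, but its proof applies to any stable sets of
characters. It yields a $\tilde U\hat U$-equivariant bijection
$f:\Irr_X(G)\to\Irr_X(U)$ satisfying $\ge_c$, such that $f(\chi)$ lies below
$\tilde f(\tilde\chi)$ whenever $\chi$ lies below $\tilde\chi$.

The restrictions of $\tilde\chi$ and of $\tilde f(\tilde\chi)$ both have
$|\Xi_{\tilde\chi}|$ constituents, and this number is prime to $\ell$. These
constituents are conjugate under $\tilde L_0$, which centralises $P$. Hence $\chi$ and
$f(\chi)$ agree on $P$ with $\tilde\chi/|\Xi_{\tilde\chi}|$ and
$\tilde f(\tilde\chi)/|\Xi_{\tilde\chi}|$, respectively. So $f$ preserves $\ell$-parts
of degrees, and values on $X$ up to sign.
\end{proof}

This completes the proof of Theorems~\ref{thm:A} and~\ref{thm:B}.

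\end{document}
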